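\documentclass[12pt,aps,prd,amsmath,amssymb,tightenlines,eqsecnum]{revtex4-1}
\usepackage{mathptmx}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\vf}{\varphi}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Isotropization by an induced photon mass:
Complete solution for the Bianchi type-I model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massless scalar field whose kinetic term is multiplied by a function of
$A_\mu A^\mu$ gives the photon an induced mass. This interaction has been
proposed as a mechanism of isotropization, but the solutions supporting the
proposal are isotropic from the outset. We find all isotropizing solutions
for the general, non-diagonal Bianchi type-I (BI) metric and an arbitrary
ghost-free analytic coupling. They are axially symmetric and are given by
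quadratures. We obtain a necessary and sufficient condition on the coupling
for an anisotropic universe to isotropize, and give an elementary example.
The effect is exceptional: for almost all initial data the mean ratio of
shear to expansion has an explicit positive lower bound, independent of the
coupling.
\end{abstract}

\maketitle

\section{Introduction}

Experiment bounds the photon mass from above but cannot show that it is zero
\cite{gold,luo}. It is therefore natural to ask whether such a mass could
have helped to make the Universe isotropic. Rybakov, Shikin, Popov and Saha
\cite{scalar} studied a mass induced by a massless scalar field and concluded
that the interaction isotropizes a BI universe. They later treated a spinor
field in the same way \cite{spinor}. Their ansatz, a diagonal metric with
three nonzero components of the potential, forces the shear to vanish at all
times. It thus leaves open whether an initially anisotropic universe becomes
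isotropic.

Related work covers vector fields with a potential or with derivative
interactions in axially symmetric space-times \cite{ford,hkt}, and a magnetic
field with a minimally coupled scalar \cite{casadio}. It is also known that a
rapidly oscillating vector field has an isotropic averaged stress
\cite{cembranos}, and that fields with a preferred direction can support an
exactly isotropic metric \cite{bjt}. To our knowledge, the question left by
\cite{scalar} has not been decided.

Here we decide it for the general BI metric, with no alignment, averaging or
smallness assumption. Theorem 1 shows that almost no solution isotropizes,
whatever the coupling. Theorem 2 lists all the solutions that do. The
definition of isotropization, and the question of the measure of isotropizing
data, come from Collins and Hawking \cite{ch}.

\section{Basic equations and their isotropizing solutions}

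The Lagrangian of \cite{scalar} is
\begin{equation}
\mathcal L=\frac{R}{2\varkappa}-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac12\vf_{,\eta}\vf^{,\eta}\,\cG(I),\qquad I=A_\mu A^\mu .
\end{equation}
We put $\varkappa=1$; it is restored by $I\to\varkappa I$. The general BI
metric in harmonic time $t$ reads
\begin{equation}
ds^2=a^6dt^2-h_{ij}(t)\,dx^idx^j,\qquad a^6=\det h ,
\end{equation}
and the proper time is $\tau=\int a^3dt$. The fields depend on $t$ only. As
in \cite{scalar} we take $A_0=0$, which the field equations require wherever
$\dot\vf^2\,d\cG/dI\ne0$. The scalar equation gives $\dot\vf=\vf_0P$, where
$P=1/\cG$ and $\vf_0\neq0$ is a constant. Let us introduce
\begin{equation}
X=-I,\qquad B=\sqrt X,\qquad U(X)=\tfrac12\vf_0^2P,\qquad m^2=2U'(X).
\end{equation}
The vector equation becomes $(h^{-1}\dot A)^{\cdot}=-m^2h^{-1}A$, so the
induced mass is $m/a^3$.

We assume that $P$ is real analytic and non-negative on an interval $\cD$ of
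values of $X$, open relative to $[0,\infty)$, and that $P\to\infty$ at any
finite end point not belonging to $\cD$. This covers every analytic $\cG$ on
each interval where it is positive, that is, where the scalar is not a ghost.
It also covers the power laws $P\propto X^n$ with integer $n$.

Write $h=\Theta^T\Theta$, where $\dot\Theta=\frac12\Theta h^{-1}\dot h$. In
this orthonormal frame the expansion tensor, the potential and the electric
field are
\[
K=\dot\Theta\Theta^{-1}=K^T,\qquad \bA=\Theta^{-T}A,\qquad
\bE=\Theta^{-T}\dot A .
\]
Unit matrices will be left implicit. The energy flux vanishes, and the energy
density and stress are
\[
a^6\rho=\tfrac12\bE^2+U,\qquad
a^6\Pi=\tfrac12\bE^2+U-\bE\bE^T+m^2\bA\bA^T .
\]
The spatial Einstein equations are $\dot K=a^6[\Pi-\frac12(\tr\Pi-\rho)]$.
The full system is therefore
\begin{subequations}\label{sys}
\begin{align}
\dot\bA&=\bE-K\bA,\qquad \dot\bE=K\bE-m^2\bA,\label{AE}\\
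\dot K&=\tfrac12(\bE^2-m^2X)-\bE\bE^T+m^2\bA\bA^T,\label{K}
\end{align}
\end{subequations}
with the constraint
\begin{equation}
(\tr K)^2-\tr K^2=\bE^2+2U .\label{con}
\end{equation}

We denote the Euclidean norm of a vector or matrix by $|\cdot|$ and the
operator norm by $\|\cdot\|$. Put
\[
H=\tfrac13\tr K,\qquad \sigma=K-H,\qquad
\Sigma=\frac{|\sigma|}{\sqrt6\,H},\qquad N=\int_0^tH\,dt=\ln\frac{a}{a(0)} .
\]
We consider expanding solutions, $H(0)>0$. From \eqref{con} and
$\tr\sigma=0$ we have $\Sigma\le1$, $|\bE|\le\sqrt6H$ and
$\|\sigma\|\le2\Sigma H$. Then \eqref{AE} gives, almost everywhere,
\begin{equation}
\frac{dB}{dN}\le\sqrt6-B+2\Sigma B .\label{dB}
\end{equation}
Following \cite{ch}, we say that a solution \emph{isotropizes} if, as
$a\to\infty$,
\[
\text{(i)}\quad\Sigma\to0,\qquad\qquad
\text{(ii)}\quad h/a^2\ \text{has a limit}.
\]

\medskip\noindent{\bf First integrals}

Linear changes of the spatial coordinates are a familiar source of conserved
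quantities in BI models \cite{jantzen,christo}. In the present system they
lead to the matrix
\begin{equation}
M=K-\tr K+\bE\bA^T .
\end{equation}
Indeed, \eqref{sys} gives $\dot M=[K,M]$, so that
\begin{equation}
\Theta^{-1}M\Theta={\rm const}.\label{lax}
\end{equation}
In particular the eigenvalues $\chi_1,\chi_2,\chi_3$ of $M$, which may be
complex, are constant.

Let us check that the expansion is unlimited. Since $\tr K=3H$ and
$\tr K^2\le9H^2$, two eigenvalues of $K$ are at most $2H$. The span of their
eigenvectors contains a vector orthogonal to $\bA$, and applying $M$ to it
gives $H\le\|M\|$. If $H$ reached zero, \eqref{con} would give $M=0$,
contrary to \eqref{lax}. Hence $H>0$ at all times.

Suppose that $N$ stayed bounded. Then $\Theta^{\pm1}$ would be bounded, hence
$M$, hence $H$, $K$, $\bE$ and $U$. By \eqref{dB}, $B$ would be bounded too.
The solution would exist for all $t>0$, with $H\to0$ and therefore $M\to0$
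along a sequence. This again contradicts \eqref{lax}. Thus $a\to\infty$.

\medskip\noindent{\bf Lower bound on the shear}

Consider the dimensionless constant of motion
\begin{equation}
\Delta=\frac{|(\chi_1-\chi_2)(\chi_2-\chi_3)(\chi_3-\chi_1)|}
{\max_i|\chi_i|^3}\le8 ,
\end{equation}
with $\Delta=0$ if all $\chi_i$ vanish. When $\sigma=0$, the matrix $M+2H$
has rank at most one, so $\Delta=0$. We now make this quantitative.

Put $s=\sigma/H$, $u=\bE/H$ and $L=M/H+2=s+u\bA^T$. The elementary symmetric
functions of the eigenvalues of $L$ are
\[
d_1=\bA\cdot u,\qquad d_2=-3\Sigma^2-\bA\cdot su,\qquad
d_3=\det s+\bA\cdot({\rm adj}\,s)u .
\]
With $\epsilon=\Sigma(\sqrt6+B)$ they obey
\begin{equation}
|d_2|\le3\Sigma^2+2\sqrt6\,\Sigma B\le5\epsilon,\qquad
|d_3|\le8\Sigma^3+4\sqrt6\,\Sigma^2B\le2\epsilon^2 .\label{d23}
\end{equation}
Let $\epsilon\le1/2$. Then $L$ has an eigenvalue of modulus less than one.
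Hence $r=\max|\chi_i|/H>1$ and $|d_1|\le3r+6\le9r$. The formula for the
discriminant of a cubic gives
\begin{align*}
\Delta^2&=r^{-6}\,\bigl|d_1^2d_2^2-4d_2^3-4d_1^3d_3+18d_1d_2d_3-27d_3^2\bigr|\\
&\le7857\epsilon^2+2120\epsilon^3+108\epsilon^4\le10^4\epsilon^2 .
\end{align*}
For $\epsilon>1/2$ the inequality $\Delta\le100\epsilon$ is trivial, so it
holds at all times. Combining it with \eqref{dB}, we find for $\Delta>0$
\[
\frac{d}{dN}\ln(\sqrt6+B)\le-1+\frac{2\sqrt6}{\sqrt6+B}+2\Sigma
\le-1+\frac{510}{\Delta}\,\Sigma .
\]

The initial data $(K,\bA,\bE)$ with $U>0$ fill an open subset of
$\mathbb R^{12}$, and \eqref{con} fixes $\vf_0^2$. The discriminant of $M$ is
a polynomial in these data. It is not identically zero, as one sees at
$\bE=0$. Integrating the last inequality, we arrive at the first result.

\medskip\noindent{\bf Theorem 1.} {\it Every expanding solution satisfies,
for all $N\ge0$,
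\begin{equation}
\int_0^N\Sigma\,dN\ \ge\ \frac{\Delta}{510}
\Bigl[N-\ln\Bigl(1+\frac{B(0)}{\sqrt6}\Bigr)\Bigr].\label{bound}
\end{equation}
Outside an algebraic set of measure zero, which does not depend on the
coupling, the initial data have $\Delta>0$. For these data the shear does not
decay, even on average.}

\medskip\noindent{\bf Isotropic end states}

From now on let (i) hold. By \eqref{dB}, $B$ is bounded. So $d_1$ is bounded,
while $d_2,d_3\to0$ by \eqref{d23}. Hence two eigenvalues of $M/H$ tend to
$-2$. The $\chi_i$ are constant and $H$ is continuous, so $H$ tends to some
$b>0$, and $-2b$ is an eigenvalue of $M$ of multiplicity at least two. It
also follows that $t\to\infty$ and $K\to b$.

Next, $\bE\cdot\bA=\tr M+6H$ has a limit, which we call $bX_*$. Since
\[
\dot X=2\bE\cdot\bA-2\bA\cdot K\bA=2b(X_*-X)+o(1),
\]
we get $X\to X_*$. As $U$ is bounded, $X_*\in\cD$. The matrix $Q=M+2b$ has
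the eigenvalues $bX_*,0,0$, so at all times
\begin{equation}
\tr Q=bX_*,\qquad \tr Q^2=b^2X_*^2 .\label{trQ}
\end{equation}

The orbit is bounded, and its limit set is invariant under \eqref{sys}. On
that set $K\equiv b$. By \eqref{K}, the matrix $\bE\bE^T-m^2\bA\bA^T$ is then
a multiple of the unit matrix. Its rank is at most two, so it vanishes.
Together with $\bE\cdot\bA=bX_*$ and \eqref{con}, this gives
\begin{equation}
\bE=b\bA,\qquad 2U(X_*)=b^2(6-X_*),\qquad X_*\,[m^2(X_*)-b^2]=0 .\label{end}
\end{equation}
The value $X_*=6$ is impossible, since $U=0$ and $U'>0$ would contradict
$U\ge0$. There remain two possibilities, which we call \emph{admissible}:
\begin{equation}
X_*=0,\ \ U(0)>0;\qquad\text{or}\qquad
0<X_*<6,\ \ (6-X_*)U'(X_*)=U(X_*)>0 .\label{adm}
\end{equation}
Conversely, each admissible $X_*$ fixes $b$ through \eqref{end} and yields
the isotropic solution $h=e^{2bt}$, $A_i\propto e^{bt}$, $X\equiv X_*$. We
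call this solution \emph{stationary}. For $X_*>0$ it is the one found in
\cite{scalar}.

\medskip\noindent{\bf Solutions approaching an end state}

To an admissible $X_*$ we attach $c=b(2+X_*)$ and the function
\begin{equation}
\Psi(X)=(2+X)\,[4b^2-U(X)]-\tfrac12c^2 .\label{Psi}
\end{equation}
The ratio $\Psi/b^2$ depends only on $\cG$ and $X_*$. By \eqref{end},
$\Psi(X_*)=0$, and also $\Psi'(X_*)=0$ if $X_*>0$. Let $p$ be the order of
this zero,
\[
\Psi=\psi\,(X-X_*)^p+\dots,\qquad\psi\ne0,
\]
with $p=\infty$ if $\Psi\equiv0$.

Where $B>0$, we split all quantities along and across $\mathbf n=\bA/B$:
\[
\bE=\begin{pmatrix}f\\y\end{pmatrix},\qquad
K=\begin{pmatrix}k&v^T\\v&2b-k-\delta+q\end{pmatrix},\qquad
Q=\begin{pmatrix}2k-2b+2\delta+fB&v^T\\v+By&\delta+q\end{pmatrix}.
\]
Here $v$ and $y$ are two-vectors, $q$ is a symmetric trace-free $2\times2$
matrix, and the second formula defines the scalar $\delta$. The departure
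from axial symmetry is measured by
\[
Z=|v|^2+\tfrac12|q|^2+\tfrac12|y|^2 .
\]
Equations \eqref{trQ} and \eqref{con} take the form
\begin{subequations}\label{alg}
\begin{align}
2k+fB&=c-4\delta,\label{alg1}\\
4bX_*\delta&=6\delta^2+|q|^2+2v\cdot(v+By),\label{alg2}\\
k^2+\tfrac12f^2&=(2b-\delta)^2-U-Z .\label{alg3}
\end{align}
\end{subequations}
From \eqref{sys} we find $\dot B=f-kB$ and $\dot{\mathbf n}=y/B-v$, and then
\[
\dot f=kf-m^2B+\frac{|y|^2}{B},\qquad
\dot k=\tfrac12(m^2X-f^2+|y|^2)+\frac{2v\cdot y}{B}-2|v|^2 .
\]
We insert \eqref{alg1} and \eqref{alg3} in the identity
\[
(2+X)(k^2+\tfrac12f^2)=(f-kB)^2+\tfrac12(2k+fB)^2,
\]
and we use \eqref{alg3} in $\ddot B=\dot f-\dot kB-k\dot B$. This gives two
exact equations,
\begin{equation}
\dot B^2=\Psi(X)-\cE,\qquad \ddot B=B\,\Psi'(X)+\cR,\label{rad}
\end{equation}
where
\begin{align*}
\cE&=(2+X)Z+4b(X-X_*)\delta+(6-X)\delta^2,\\
\cR&=|y-Bv|^2/B+B\bigl(\delta^2-4b\delta-\tfrac12|q|^2-|y|^2\bigr).
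\end{align*}
We now show that $Z$ and $\delta$ must vanish identically.

\emph{Let $X_*>0$.} By \eqref{end}, $Z$ and $\delta$ tend to zero, and
\eqref{alg2} gives $\delta=O(Z)$. Hence, for $t$ beyond some $t_0$,
\[
Z\le\cE\le\Psi,\qquad |\cR|\le C\cE ,
\]
with a constant $C$. If $\Psi\equiv0$, then $Z=0$ at once. Otherwise put
$\xi=B-\sqrt{X_*}$. Since $\xi B\Psi'=[p/2+o(1)]\Psi$, we have, after
increasing $t_0$ if necessary,
\[
\xi\ddot\xi\ge\bigl[\tfrac p2+o(1)-C|\xi|\bigr]\Psi\ge0 .
\]
So $\xi^2$ is convex. It tends to zero and is therefore monotone, which gives
$\int_{t_0}^\infty|\dot B|\,dt<\infty$. On the other hand, \eqref{rad}
implies $\dot\cE=-2\dot B\cR$, whence
\[
\cE(t)\ge\cE(t_0)\exp\Bigl(-2C\int_{t_0}^\infty|\dot B|\,dt\Bigr).
\]
But $\cE\to0$, so $\cE(t_0)=0$. Thus $Z=\delta=0$ at $t_0$. By uniqueness the
solution is axially symmetric at all times. Then $[K,M]=0$, so $Q$ is
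constant and $\delta\equiv0$.

\emph{Let $X_*=0$.} It is enough to show that $Q\equiv0$. Indeed, $Q=0$ gives
$Z=\delta=0$ where $B>0$. At a zero of $B$ it gives $K=b$ and $\bE=0$, which
is the stationary solution. Now $Q\to0$, and $\Theta^{-1}Q\Theta$ is
constant. Hence $Q\equiv0$ whenever the unimodular matrix $h/a^2$ is bounded.
This is the case under condition (ii).

If $p\le2$, condition (i) alone suffices. Suppose that $Q\neq0$. The relation
$\tr Q^2=0$ means that $|Q|^2=\frac12|Q-Q^T|^2=|\bE\times\bA|^2$. So $B>0$
and $|v|,|q|,|\delta|\le B|y|$. For small $B$ it follows that
\begin{align*}
\cE&\ge|y|^2-4bB^3|y|\ge\tfrac12|y|^2-8b^2X^3,\\
B\cR&\ge\tfrac12|y|^2-4bB^3|y|\ge-8b^2X^3 .
\end{align*}
The first bound gives $\dot B^2+\frac12|y|^2\le\Psi+8b^2X^3$. Therefore
$\psi>0$ and $|\bE|=O(B)$. Since $\sigma$ is the trace-free part of
$Q-\bE\bA^T$, we get $|\sigma|=O(X)$.

The second bound gives $\ddot X\ge2X\Psi'-16b^2X^3\ge\psi X^p$ at late times.
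So $X$ is convex and decreases to zero, and integration gives
$\dot X^2\ge2\psi X^{p+1}/(p+1)$. Consequently
\[
\int^\infty|\sigma|\,dt\le{\rm const}\int_0X^{(1-p)/2}\,dX<\infty .
\]
As $(\Theta/a)^{\cdot}=\sigma\,\Theta/a$, the matrix $h/a^2$ is bounded.
Thus $Q\equiv0$ after all.

With $Z=\delta=0$, the direction $\mathbf n$ is constant, and we take it as
the first axis. Equations \eqref{rad} and \eqref{alg1} give
\begin{subequations}\label{sol}
\begin{gather}
h={\rm diag}\bigl(e^{2bt+2\gamma},e^{2bt-2\gamma},e^{2bt-2\gamma}\bigr),
\qquad A_i=(Be^{bt+\gamma},0,0),\\
\dot B^2=\Psi(B^2),\qquad\ddot B=B\Psi'(B^2),\qquad
\dot\gamma=\frac{b(X_*-X)-B\dot B}{2+X}.\label{quad}
\end{gather}
\end{subequations}
Conversely, axially symmetric data of this form satisfy \eqref{con}, and
their evolution obeys \eqref{quad}.

A non-constant solution of \eqref{quad} tends to $X_*$ from a given side,
within $X\ge0$, exactly when $\Psi>0$ on that side near $X_*$. It is unique
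up to a shift of $t$ and the sign of $B$. Since $\dot\gamma\to0$, it
satisfies (i). It satisfies (ii) exactly when $\gamma$ has a limit, that is,
when $\int(X-X_*)\,dB/\sqrt\Psi$ converges. This requires $p\le2$ if $X_*=0$,
and $p\le3$ if $X_*>0$.

Finally, the shear of such a solution vanishes identically only if
$X\Psi=b^2(X-X_*)^2$, that is, if $U=b^2[3-X_*^2/(2X)]$. Our assumptions on
$P$ allow this only for $X_*=0$, when $\cG$ is constant. We have proved the
main result.

\medskip\noindent{\bf Theorem 2.} {\it Up to a choice of coordinates, the
isotropizing BI solutions are exactly the following:
\begin{enumerate}
\item[(a)] the stationary solution at each admissible value \eqref{adm};
\item[(b)] the solution \eqref{sol} on each side of an admissible $X_*$ on
which $\Psi>0$, provided that $p\le2$ if $X_*=0$, and $p\le3$ if $X_*>0$.
\end{enumerate}
Each is unique up to an overall scale and $\vf\to\pm\vf+{\rm const}$. The
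solutions (b) are anisotropic unless $\cG$ is constant. Without the limits on
$p$, the same list gives all solutions with $\Sigma\to0$, except possibly
those with $X_*=0$ and $p\ge3$.}

\medskip
Up to these equivalences the general solution has seven parameters, whereas
at most two anisotropic solutions isotropize towards each end state. In all
of them $a\sim\tau^{1/3}$, and the electric field $\bE/a^3$ dies out.

The theorem also limits the photon mass. For $X_*>0$ we have $m^2\to b^2$.
For $X_*=0$, case (b) requires $\Psi'(0)=b^2-m^2(0)\ge0$. Hence an
anisotropic solution can isotropize only if
\begin{equation}
\lim_{t\to\infty}m^2/H^2\le1 .\label{mass}
\end{equation}
Let us apply these results to particular couplings.

\medskip\noindent{\bf Case I}\qquad Let $P\propto X^n$ with integer $n\ge1$.
The only admissible value is $X_*=6n/(n+1)$. For $n=1$ this is the solution
$I=-3/\varkappa$ of \cite{scalar}. The function $(2+X)X^n$ is strictly
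convex, so $\Psi<0$ on both sides of $X_*$. Thus \emph{no anisotropic
solution has $\Sigma\to0$}.

The stationary solution is nevertheless stable in the variables
$(K,\bA,\bE)$, up to rotations. This follows from the usual energy--Casimir
argument. If the data change by $O(\eta)$, then so do the constants $\vf_0$,
$\tr Q$ and $\tr Q^2$. So \eqref{alg} holds up to $O(\eta)$ for as long as
the solution stays near the stationary one. Then $\delta=O(Z+\eta)$ and
$\dot B^2-\Psi+Z=O(\eta)$. Since $\Psi''(X_*)<0$, the deviation remains
$O(\sqrt\eta)$ for all time.

\medskip\noindent{\bf Case II}\qquad Let
$\cG=1+\lambda_1I+\lambda_2I^2+\dots$ be non-constant, with $0\in\cD$. The
value $X_*=0$ is admissible, with $m^2(0)=6\lambda_1b^2$ and
\[
\Psi/b^2=(1-6\lambda_1)X+(6\lambda_2-3\lambda_1-6\lambda_1^2)X^2+\dots
\]
Restoring $\varkappa$, we see that an anisotropic solution isotropizing with
$I\to0$ exists if and only if
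\begin{equation}
\lambda_1<\frac{\varkappa}{6},\qquad\text{or}\qquad
\lambda_1=\frac{\varkappa}{6}\ \ \text{and}\ \
\lambda_2>\frac{\varkappa^2}{9}.\label{crit}
\end{equation}
The possible exception in the last sentence of Theorem 2 concerns only
$\lambda_1=\varkappa/6$, $\lambda_2=\varkappa^2/9$.

Isotropization with a nonzero limit of $I$ also occurs. For
$\cG=1+I/3+I^2/11$, which is positive everywhere, $X_*=1$ is admissible and
$\Psi''(1)=b^2/5>0$. Two anisotropic solutions tend to this state.

The solution $I=-12/\varkappa$ of \cite{scalar} has $U=-3b^2$ by
\eqref{end}. Its scalar is a ghost, so it lies outside our assumptions. A
ghost does not make isotropization generic, however. Equation \eqref{lax}
holds for either sign of $\cG$, so (ii) makes $M$ bounded. Applying $M$ to a
vector orthogonal to $\bA$ gives $2H(1-\Sigma)\le\|M\|$, so (i) makes $H$
bounded and $\sigma\to0$. As $M-\sigma$ always has a repeated eigenvalue,
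$\Delta=0$ once more.

\medskip\noindent{\bf Case III}\qquad For $\cG=1+\lambda I$ with
$0<\lambda<1/6$, the quadratures are elementary. Only $X_*=0$ is admissible,
and
\[
\Psi=b^2X\,\frac{z_0^2-4\lambda X}{1-\lambda X},\qquad
z_0=\sqrt{1-6\lambda}.
\]
In terms of $z=-\dot B/(bB)$, which runs from $-z_0$ to $z_0$, equations
\eqref{quad} become
\[
b\,dt=\Bigl(\frac1{z_0^2-z^2}-\frac1{4-z^2}\Bigr)dz,\qquad
d\gamma=-\frac{3\,dz}{(1+z)(4-z^2)} .
\]
The only anisotropic solution that isotropizes is therefore
\begin{equation}
\begin{gathered}
X=\frac{z_0^2-z^2}{\lambda(4-z^2)},\qquad
e^{4\gamma}=\frac{(2-z)(2+z)^3}{(1+z)^4},\\
bt=\frac1{z_0}\,{\rm artanh}\frac z{z_0}-\frac12\,{\rm artanh}\frac z2 .
\end{gathered}
\end{equation}
Its shear is $\Sigma=2|\dot\gamma|/(3b-\dot\gamma)$. This equals
$(1-6\lambda)/2$ at $z=0$ and decays as $\tau^{-2z_0/3}$ at late times.

\medskip\noindent{\bf Case with minimal coupling}

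For $\cG=1$ we have $X_*=0$ and $\Psi=b^2X$. Then \eqref{sol} gives
$B\propto e^{-bt}$, $\gamma={\rm const}$ and $A_i={\rm const}$, which is a
pure gauge. So no solution with a nonzero electric field has $\Sigma\to0$, in
agreement with \cite{scalar}.

\section{Conclusion}

We have found all isotropizing BI solutions of the scalar model with an
induced photon mass, for every ghost-free analytic coupling. The conclusion
of \cite{scalar} holds in the following precise form. The interaction can
isotropize an anisotropic universe carrying an electric field, which minimal
coupling cannot do. It does so exactly under the conditions of Theorem 2(b),
and the induced mass is then asymptotically no larger than the Hubble rate.
The power-law coupling of \cite{scalar} does not meet these conditions, while
a weak linear coupling does.

The isotropizing solutions are all axially symmetric and finely tuned. For
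almost all data the shear persists, as \eqref{bound} shows. Within this
model, therefore, the observed isotropy of the Universe is not an argument
for a photon mass.

Our results concern homogeneous fields. For the couplings with
$\lambda_1=\varkappa/6$ and $\lambda_2=\varkappa^2/9$, we have not classified
the solutions with $I\to0$ that satisfy (i) but not (ii).

\end{document}
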